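\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem*{prop*}{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\mathrm d}
\newcommand{\td}{\tilde d}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Fl}{\operatorname{Fl}}

\begin{document}
\title[Deformation complexes of parabolic geometries]{A Short Route to the\\ Deformation Complexes of Parabolic Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of \v Cap's theorem that the infinitesimal
automorphisms and the infinitesimal deformations of a regular normal
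parabolic geometry are described by the kernel and the cokernel of a
first BGG operator. Both statements follow from one direct sum
decomposition, which exists because curvature commutes with pullback.

The deformation complexes for torsion free Grassmannian, quaternionic,
Lagrangean contact, CR and quaternionic contact structures are then
obtained all at once from a quotient of the twisted de Rham sequence.
Ellipticity in the quaternionic case reduces to the Koszul complex in
two variables. The argument also covers quaternionic contact structures
in dimension seven, which \v Cap's paper left open.
\end{abstract}

\maketitle

\section{Introduction}\label{1}
The local study of a moduli space of geometric structures starts with
a linear operator, which assigns to a vector field the change of the
structure along its flow. The kernel of this operator consists of the
infinitesimal automorphisms, and its cokernel is the formal tangent
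space to the moduli space. If the structures are subject to an
integrability condition, one wants to continue the operator to a
complex whose second arrow is the linearized condition.

For parabolic geometries this was achieved by A.~\v Cap in \cite{Cap}.
He modified the adjoint tractor connection $\nabla$ to a connection
$\tilde\nabla$ and applied the Bernstein--Gelfand--Gelfand (BGG)
construction of \cite{CSS,CD} to it. His main theorem
\cite[3.4, 3.6]{Cap} says that, for every regular normal geometry, the
first BGG operator of $\tilde\nabla$ has the kernel and cokernel
described above, while the second one linearizes the harmonic
curvature. In \cite[Section 4]{Cap} this leads to deformation complexes
inside the BGG sequence of $\nabla$ for several types of torsion free
geometries, and the complex for quaternionic structures is elliptic.

The proofs in \cite{Cap} have several layers. The curvature of
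$\tilde\nabla$ is computed from the Bianchi identity and the tractor
calculus of \cite{CG}. Kernel and cokernel are then determined by
separate arguments. For the complexes, the BGG operators of $\nabla$ and
$\tilde\nabla$ are compared in low degrees, using \cite{Ctw}. That one
has complexes at all is taken from \cite{Sub}, where it is deduced from
strong invariance of the operators and a weight criterion checked for
each type. Ellipticity is a further theorem of \cite{Sub}.

Our proof removes these layers. The curvature of $\tilde\nabla$ is read
off from the naturality of the Cartan curvature, see \ref{3.1}. This
splits $\tilde\nabla$ into the direct sum of the first BGG operator and
an isomorphism, which proves the main theorem, see \ref{3.2}. The
principal new step is in \ref{4.1}. There we divide the twisted de Rham
sequence by all $\fg_0$--types which miss the lowest possible eigenvalue
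of a fundamental coweight. On the quotient, the two covariant exterior
derivatives are the same operator, and its square is zero. Since the
BGG construction is functorial, this gives the complexes and the
comparison together, in all degrees and for all the structures. In the
quaternionic case the symbol sequence of the quotient is an extension
of two Koszul complexes, and ellipticity follows in \ref{4.3}. Apart from
the basic facts on the geometries, the only result we import is
Kostant's theorem.

Several ingredients are not new. The connection $\tilde\nabla$, its
interpretation and the formula for its curvature are due to \v Cap
\cite{Cap}; a Riemannian analog is in \cite{Riem}. The linear algebra in
\ref{2.3} and \ref{2.4} is a compressed form of the BGG machinery. Its
formulation by universal polynomials comes from \v Cap and Sou\v cek
\cite{Rel}. The role of the condition $\partial^*dd=0$ is explained in
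\cite{HSSS}, and acyclic summands are split off in \cite{DH}. Our
quotient is modelled on Salamon's quotient of the de Rham complex
\cite{Sal} and on the relative BGG sequences of \cite{Rel}, but it needs
no twistor space or relative theory. We do not treat the general
comparison theorem \cite[3.5]{Cap}, which is no longer needed, or the
other subcomplexes found in \cite{Sub}.

\section{Background}\label{2}
Our general reference is \cite{book}.

\subsection{Parabolic geometries}\label{2.1}
Let $\fg=\fg_{-k}\oplus\dots\oplus\fg_k$ be a $|k|$--graded semisimple
Lie algebra. Write $\fg=\fg_-\oplus\fg_0\oplus\fp_+$ and
$\fp=\fg_0\oplus\fp_+$, and let $G_0\subset P\subset G$ be corresponding
groups. Put $C^j=\La^j\fp_+\otimes\fg$ and $C=\bigoplus C^j$. The Killing
form identifies $C^j$ with the alternating $j$--linear maps from
$\fg/\fp\cong\fg_-$ to $\fg$. The eigenvalues of the grading element on
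$C$ are called \emph{homogeneities}. On $C$ we have the differential
$\partial$ of the cohomology of $\fg_-$ and the differential $\partial^*$
of the homology of $\fp_+$. Both are $\fg_0$--equivariant, so they
preserve homogeneity, and $\partial^*$ is $P$--equivariant.

Fix a Cartan geometry $(\cG\to M,\om)$ of type $(G,P)$. Let $\Om^j$ be
the space of $j$--forms on $M$ with values in the adjoint tractor bundle
$\cG\times_P\fg$. We view its elements as $P$--equivariant functions
$\ph:\cG\to C^j$, or as the horizontal equivariant forms
$\Phi=\ph(\om,\dots,\om)$ on $\cG$. The curvature $\ka\in\Om^2$ is
defined by
\begin{equation}\label{curv}
\dd\om+\tfrac12[\om\wedge\om]=\ka(\om,\om).
\end{equation}
The geometry is \emph{regular} if $\ka$ has homogeneity $\geq1$,
\emph{normal} if $\partial^*\ka=0$, and \emph{torsion free} if $\ka$ has
values in $\La^2\fp_+\otimes\fp$. The last condition forces homogeneity
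$\geq2$.

The covariant exterior derivative $d^\nabla$ of the tractor connection
is $\Phi\mapsto\dd\Phi+[\om\wedge\Phi]$. Evaluate this on the fields
$\om^{-1}(X_a)$ with $X_a\in\fg_-$. By \eqref{curv}, the bracket of
$\om^{-1}(X)$ and $\om^{-1}(Y)$ is $\om^{-1}([X,Y]-\ka(X,Y))$. With dots
standing for the remaining arguments, we get
\begin{equation}\label{dn}
(d^\nabla\ph-\partial\ph-\delta\ph)(X_0,\dots,X_j)
=-\sum_{a<b}(-1)^{a+b}\ph(\ka(X_a,X_b),\dots).
\end{equation}
Here $\delta\ph=\sum_l Z^l\wedge(\om^{-1}(Y_l)\cdot\ph)$ for dual
homogeneous bases $Y_l$ of $\fg_-$ and $Z^l$ of $\fp_+$. The operator
$\delta$ is defined on all smooth functions $\cG\to C$, equivariant or
not. It \emph{raises homogeneity}, which means that it maps functions of
homogeneity $\geq\ell$ to functions of homogeneity $\geq\ell+1$.

\subsection{Kostant's theorem}\label{2.2}
Put $H_j=H_j(\fp_+,\fg)$ and $\cH_j=\cG\times_PH_j$. For a normal
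geometry, the class of $\ka$ in $\Ga(\cH_2)$ is the \emph{harmonic
curvature}. We use two results of \cite{Kostant}, see also
\cite[Section 3.3]{book}. The second one enters only in section \ref{4}
and in the description of $H_0$.

(K1) The map $\partial^*\partial$ is bijective on $\im\partial^*$, and
the \emph{harmonic space} $\ker\partial\cap\ker\partial^*$ is a
complement to $\im\partial^*$ in $\ker\partial^*$. We identify it with
$\bigoplus H_j$.

(K2) Let $\fg$ be complex simple with highest root $\theta$, and let
$\fp$ be standard. For $w$ in the Weyl group let $\Delta_w$ be the set of
positive roots $\beta$ with $w^{-1}\beta<0$. Let $W^\fp$ consist of those
$w$ for which $\Delta_w$ contains only roots of $\fp_+$. The irreducible
$\fg_0$--components of $H_j$ are indexed by the $w\in W^\fp$ of length
$j$, and their lowest weight vectors are the products of root vectors
$(\bigwedge_{\beta\in\Delta_w}e_\beta)\otimes e_{-w\theta}$.

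In particular, $H_0$ is the sum of the lowest grading components of the
simple ideals of $\fg$. If these ideals all have depth $k$, then
$\cH_0=\cG\times_P\fg_{-k}$ is the quotient $TM/T^{-k+1}M$ in the natural
filtration of $TM$.

\subsection{The BGG construction}\label{2.3}
By a \emph{datum} we mean a graded vector space
$A=\bigoplus_{j\geq0}A^j$ with linear maps $d$ of degree $1$ and
$\partial^*$ of degree $-1$, such that $\partial^*\partial^*=0$ and
$\partial^*d$ is bijective on $B:=\partial^*A$. Put
$$
N=\ker(\partial^*d),\qquad K=N\cap\ker\partial^*,\qquad
H(A)=\ker\partial^*/B.
$$
Since $\partial^*d$ maps $A$ to $B$ and is bijective on $B$, we have
$A=N\oplus B$ and $\ker\partial^*=K\oplus B$. So the projection
$\pi:\ker\partial^*\to H(A)$ is bijective on $K$. Its inverse
$L:H(A)\to K$ is the \emph{splitting operator}, and $D=\pi dL$ is the
\emph{BGG operator}. A linear map between data which commutes with $d$
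and $\partial^*$ respects $K$ and $B$. It therefore commutes with $L$ and
$D$, and we call it a \emph{morphism}.

\begin{lem*}
(1) If $\partial^*dd=0$ on $A^j$, then $dL=LD$ on $H_j(A)$, the map $d$
is injective on $B^j$, and $N^{j+1}=K^{j+1}\oplus dB^j$.

\noindent
(2) If $dd=0$, then $(H(A),D)$ is a complex with the same cohomology as
$(A,d)$.
\end{lem*}
\begin{proof}
(1) The assumption says that $dA^j\subset N^{j+1}$. Hence
$dK^j\subset K^{j+1}$, which gives $dL=LD$. In
$B^j\xrightarrow{d}N^{j+1}\xrightarrow{\partial^*}B^j$ the composition is
bijective and the second arrow has kernel $K^{j+1}$. This gives the rest.

(2) By (1), $A$ is the direct sum of the subcomplex $K\cong H(A)$ and the
exact subcomplex $B\oplus dB$.
\end{proof}

\subsection{}\label{2.4}
All our data come from the following criterion. By (K1) there is a
polynomial $q$ with $q(0)=1$ and $q(\partial^*\partial)=0$ on
$\im\partial^*$. Fix an integer $m$ exceeding the difference of any two
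homogeneities in $C$.

\begin{lem*}
Let $A$ be a graded space of functions with values in $C$, or in the
quotient of $C$ by a graded $\fg_0$--submodule stable under $\partial$
and $\partial^*$. Suppose that $A$ is preserved by $\partial^*$ and by a
linear map $d$ of degree one such that $d-\partial$ raises homogeneity.
Then $A$ is a datum, and $L\pi=q(\partial^*d)^m$ on $\ker\partial^*$.
\end{lem*}
\begin{proof}
On $B$, the operator $q(\partial^*d)=q(\partial^*d)-q(\partial^*\partial)$
raises homogeneity, so its $m$th power vanishes. As $q(0)=1$, this shows
that $\partial^*d$ is invertible on $B$. It also shows that
$q(\partial^*d)^m$ is the projection onto $K$ in $K\oplus B$.
\end{proof}

\section{Automorphisms and deformations}\label{3}

\subsection{Linearizing the structure equation}\label{3.1}
We use the definitions of \cite{Cap}. An \emph{infinitesimal deformation}
is an element $\ph\in\Om^1$, thought of as the derivative at $t=0$ of a
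family $\om_t$ of Cartan connections with $\om_0=\om$. Locally over $M$
one may take $\om_t=\om+t\Phi$. The \emph{change of curvature} $\dot\ka$
is the derivative at $t=0$ of the curvature functions
$\ka_t:\cG\to C^2$. We call $\ph$ \emph{normal} if $\partial^*\dot\ka=0$,
and \emph{regular} if $\dot\ka$ has homogeneity $\geq1$.

The $P$--invariant vector fields $\xi$ on $\cG$ correspond to the
elements $s=\om(\xi)$ of $\Om^0$. The deformations $\mathcal L_\xi\om$
are called \emph{trivial}, and $s$ is an \emph{infinitesimal
automorphism} if $\mathcal L_\xi\om=0$. The \emph{formal tangent space}
to the moduli space of normal geometries is the space of normal
infinitesimal deformations modulo the trivial ones.

\v Cap's connection is $\tilde\nabla s=\nabla s+\ka(s,\,\cdot\,)$. Its
covariant exterior derivative $\td$ is thus given by
\begin{equation}\label{dt}
(\td\ph-d^\nabla\ph)(X_0,\dots,X_j)=\sum_a(-1)^a\ka(\ph(\dots),X_a).
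\end{equation}

\begin{prop*}
We have $\mathcal L_\xi\om=\tilde\nabla s$ and $\dot\ka=\td\ph$.
Moreover, for any differential form $\gamma$ on $M$,
\begin{equation}\label{sq}
\td\td(\gamma\otimes s)=\gamma\wedge(\xi\cdot\ka),
\end{equation}
where $\xi\cdot\ka$ is the derivative of the function $\ka$ along $\xi$.
\end{prop*}
\begin{proof}
By Cartan's formula and \eqref{curv},
$$
\mathcal L_\xi\om=\dd s+i_\xi\dd\om=\dd s+[\om,s]+\ka(s,\om)
=\tilde\nabla s.
$$
Differentiating \eqref{curv} for $\om_t$ at $t=0$ gives
$$
(d^\nabla\ph)(X,Y)=\dot\ka(X,Y)+\ka(\ph(X),Y)+\ka(X,\ph(Y)),
$$
which by \eqref{dt} means $\dot\ka=\td\ph$. Now apply both formulae to
the local family $\om_t=(\Fl^\xi_t)^*\om$. Its curvature functions are
$\ka\circ\Fl^\xi_t$, so $\td\td s=\xi\cdot\ka$. The Leibniz rule gives
\eqref{sq}.
\end{proof}

\subsection{The main theorem}\label{3.2}
The right hand sides of \eqref{dn} and \eqref{dt} are bilinear and
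$\fg_0$--equivariant in $(\ka,\ph)$. For a regular geometry they
therefore raise homogeneity. By Lemma \ref{2.4}, both
$(\Om,d^\nabla,\partial^*)$ and $(\Om,\td,\partial^*)$ are data, with
$H_j(\Om)=\Ga(\cH_j)$. We denote the resulting differential operators by
$L,D$ and by $\tilde L,\tilde D$. They are the operators of \cite{Cap},
since there the splitting operators are characterized by having values
in $K$ and being right inverse to $\pi$.

\begin{thm*}[\v Cap]
Let $(\cG\to M,\om)$ be a regular normal parabolic geometry.

\noindent
(1) The maps $\pi$ and $\tilde L$ are mutually inverse bijections between
the infinitesimal automorphisms and $\ker\tilde D_0\subset\Ga(\cH_0)$.

\noindent
(2) Trivial deformations are normal and regular. The map $\tilde L$
induces an isomorphism from $\Ga(\cH_1)/\im\tilde D_0$ onto the formal
tangent space to the moduli space of normal geometries.

\noindent
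(3) For $\si\in\Ga(\cH_1)$, the deformation $\tilde L\si$ changes the
harmonic curvature by $\tilde D_1\si$. The class of $\si$ corresponds to
regular deformations if and only if $\td\tilde L\si$ has homogeneity
$\geq1$. For $k\leq2$ this holds if and only if $\tilde D_1\si$ has
homogeneity $\geq1$.

\noindent
(4) If $\ka=0$, then $D=\tilde D$ is a complex. Its cohomology consists
of the infinitesimal automorphisms in degree zero, and of the
deformations with $\dot\ka=0$ modulo the trivial ones in degree one.
\end{thm*}
\begin{proof}
We use the datum $(\Om,\td,\partial^*)$, for which $N^1$ is the space of
normal deformations. The function $\td\td s=\xi\cdot\ka$ has values in
any subspace of $C^2$ in which $\ka$ has values. So trivial deformations
are normal and regular, and Lemma \ref{2.3}(1) applies with $j=0$. It
shows that
$$
\tilde\nabla:\ \Om^0=\tilde L(\Ga(\cH_0))\oplus B^0\ \longrightarrow\
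\tilde L(\Ga(\cH_1))\oplus\td B^0=N^1
$$
is the direct sum of $\tilde D_0$ and an isomorphism. Taking kernels
gives (1), and taking cokernels gives (2).

In (3), the first two claims follow from $\dot\ka=\td\tilde L\si$ and
the regularity of trivial deformations. If $k\leq2$, then $C^3$, and
hence $\partial^*C^3$, has homogeneity $\geq3-k\geq1$. So on
$\ker\partial^*\subset C^2$ the map $\pi$ is injective in homogeneities
$\leq0$, which gives the last claim. In (4) we have $\td=d^\nabla$ and
$\td\td=0$, so Lemma \ref{2.3}(2) and Proposition \ref{3.1} apply.
\end{proof}

\section{Deformation complexes in the torsion free case}\label{4}
From now on the complexification of $\fg$ is simple, and we complexify
all modules without changing notation. We choose a Cartan subalgebra in
$\fg_0$ and simple roots $\alpha_i$ for which $\fp$ is standard. Let
$s_i$ be the simple reflections and let $h_i$ be the basis of the Cartan
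subalgebra dual to the $\alpha_i$.

\subsection{The edge of the BGG sequence}\label{4.1}
Fix a set $I$ of nodes of the Dynkin diagram. The eigenvalues of $h_i$
are $\geq0$ on $\fp_+$ and $\geq-\theta(h_i)$ on $\fg$. Thus they are
$\geq-\theta(h_i)$ on $C$. Call an irreducible $\fg_0$--submodule of $C$
\emph{extremal} if this bound is attained on it for some $i\in I$. Let
$J$ be the sum of all irreducible submodules which are not extremal, and
let $\rho:C\to C/J$ be the projection. Since $\fp_+$ has no negative
eigenvalues,
$$
\fp_+\wedge J\subset J.
$$
Moreover, $J$ is a sum of isotypic components. So $J$ and its invariant
complement are stable under $\partial$ and $\partial^*$. The
$\partial^*$--homology of $C/J$ in degree $j$ is therefore the sum
$H^e_j$ of the extremal components of $H_j$. We call it the \emph{edge}.

The edge is visible in (K2). On the component indexed by $w$, the least
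eigenvalue of $h_i$ is
$\sum_{\beta\in\Delta_w}\beta(h_i)-(w\theta)(h_i)$. If this equals
$-\theta(h_i)$, then all $\beta(h_i)$ vanish. This means that $w$ lies in
the group $W_i$ generated by the $s_l$ with $l\neq i$. Conversely, for
$w\in W_i$ equality holds, because $W_i$ fixes $h_i$. Hence the edge is
indexed by the union of the sets $W^\fp\cap W_i$ with $i\in I$.

Assume that $H^e_j$ and $H_j\cap J$ come from real $G_0$--modules, as they
will in the examples. Then $\rho$ projects $\cH_j$ onto a direct summand
$\cH^e_j$. Let $D^e_j:\Ga(\cH^e_j)\to\Ga(\cH^e_{j+1})$ be the restriction
of $\rho D_j$.

\begin{thm*}
If $\ka$ has values in $\La^2\fp_+\otimes(\fp\cap J)$, then
$\rho D=\rho\tilde D=D^e\rho$ and $D^eD^e=0$.
\end{thm*}
\begin{proof}
Let $A$ be the space of all smooth functions $\cG\to C/J$. Since
$\fp_+\wedge J\subset J$, the operator $d=\partial+\delta$ is defined on
$A$. By Lemma \ref{2.4} we obtain a datum, with operators $L_A$ and
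$D_A$. The right hand side of \eqref{dn} vanishes, because $\ka$ is
$\fp$--valued. The right hand sides of \eqref{dt} and \eqref{sq} have
values in $\La\fp_+\otimes(\fg\cap J)\subset J$. Hence
$$
\rho\,d^\nabla=\rho\,\td=d\rho,\qquad dd\rho=\rho\,\td\td=0
\qquad\text{on }\Om.
$$
So $\rho$ is a morphism from both of our data on $\Om$ to $A$, and
$\rho D=D_A\rho=\rho\tilde D$. In particular, $D^e$ is the restriction of
$D_A$ to equivariant functions.

For $\si\in\Ga(\cH^e_j)$ put $\psi=dL_A\si=d\rho L\si$. Then
$\partial^*\psi=0$ and $d\psi=0$. Thus $\psi=L_A\pi\psi=L_AD^e\si$, and
$D^eD^e\si=\pi d\psi=0$.
\end{proof}

\subsection{The deformation complexes}\label{4.2}
The structures treated in \cite[Section 4]{Cap} are listed below. We use
the groups given in \cite[Chapter 4]{book} and the Bourbaki numbering of
nodes. The last two columns give our choice of $I$ and the top degree
$\nu$ of the edge.
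\begin{center}\small
\begin{tabular}{l|c|c|c|c|c}
structure & $\dim M$ & $\fg$ & crossed & $I$ & $\nu$\\ \hline
Grassmannian, quaternionic & $2r\geq4$ & $A_{r+1}$ & $2$ & $\{1\}$ & $r$\\
Lagrangean contact, CR & $2n+1\geq5$ & $A_{n+1}$ & $1,\,n+1$ & $\{1,n+1\}$ & $n$\\
(split) quaternionic contact & $4n+3\geq7$ & $C_{n+2}$ & $2$ & $\{1\}$ & $2n+1$
\end{tabular}
\end{center}
In the first row $\fg=\fsl(E\oplus F)$ with $\dim E=2$ and $\dim F=r$,
and $\fg_1=E\otimes F^*$. In the quaternionic case $r$ is even.

Deleting a node $i\in I$ leaves the crossed diagram of a projective space
of dimension $\nu$. So $W^\fp\cap W_i$ has exactly one element of each
length $0,\dots,\nu$. In the notation of \cite{Cap}, the bundle $\cH^e_j$
is $\cH_{0,j}$ in the first row and $\cH_{j,0}$ in the third. In the
second row, for $j>0$, it is $\cH_{j,0}\oplus\cH_{0,j}$ for Lagrangean
contact structures. For CR structures these two summands are conjugate,
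and $\cH^e_j$ is the real bundle called $\cH_{j,0}$.

In degrees zero and one the edge is all of the homology. In degree two
it misses exactly one component, indexed in the three rows by $w=s_2s_1$,
$s_1s_{n+1}$ and $s_2s_1$. Here $\Delta_w$ consists of two roots of
$\fg_1$. In the standard coordinates, $w\theta$ is
$\epsilon_3-\epsilon_{r+2}$, $\epsilon_2-\epsilon_{n+1}$ and
$2\epsilon_3$, respectively, which is a root of $\fg_0$. So this
component has homogeneity two, and in the first row it lies in
$\La^2\fg_1\otimes\fsl(F)$.

Call a normal geometry in the table \emph{semi flat} if it is torsion
free and the edge part of its harmonic curvature vanishes. Unless $r=2$,
the second condition is automatic, since (K2) then places $H^e_2$ in
homogeneity $\leq1$. For $r=2$ the semi flat geometries are the half flat
conformal four manifolds. In the remaining cases the edge part is the
harmonic torsion, whose vanishing is the usual integrability condition
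and characterizes torsion freeness. It vanishes for all (split)
quaternionic contact structures of dimension $\geq11$. For this
dictionary see \cite[Chapter 4]{book} and \cite{Ctw}.

As in \cite{Cap}, the infinitesimal deformations \emph{within the semi
flat category} are the regular normal ones which do not change the edge
part of the harmonic curvature.

\begin{thm*}
For a semi flat geometry of any type in the table, the part
$$
0\to\Ga(\cH^e_0)\xrightarrow{D^e_0}\Ga(\cH^e_1)\xrightarrow{D^e_1}
\dots\to\Ga(\cH^e_\nu)\to0
$$
of the adjoint BGG sequence is a complex. Its cohomology in degree zero
is the space of infinitesimal automorphisms. Its cohomology in degree
one is the space of infinitesimal deformations within the semi flat
category modulo the trivial ones.
\end{thm*}
\begin{proof}
We check the hypothesis of Theorem \ref{4.1}. In the second row $h_1$ and
$h_{n+1}$ are non--negative on $\fp$, so $\fp\subset J$. In the third row
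the eigenvalue $-\theta(h_1)=-2$ occurs in $\fg$ only on the root space of
$-\theta$, so again $\fp\subset J$. In the first row, the Bianchi identity
$d^\nabla\ka=0$, \eqref{dn} and normality show that the homogeneity two
part of $\ka$ is harmonic. Having no edge part, it lies in
$\La^2\fg_1\otimes\fsl(F)$. So $\ka$ is valued in
$\fsl(F)\oplus\fg_1$, on which $h_1$ is non--negative.

Thus we have a complex with $D^e_0=\tilde D_0$ and
$D^e_1=\rho\tilde D_1$. Theorem \ref{3.2}(1) gives the claim in degree
zero. By Theorem \ref{3.2}(2), a normal deformation has the form
$\tilde L\si+\tilde\nabla s$. Since $\rho\,\td\td=0$, it changes the edge
part of the harmonic curvature by $D^e_1\si$. If this vanishes, then
$\tilde D_1\si$ has homogeneity two, and the deformation is regular by
Theorem \ref{3.2}(3). Hence the isomorphism in Theorem \ref{3.2}(2)
restricts to the claimed one in degree one.
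\end{proof}

\subsection*{Remark}
The order of $D^e_1$ plays no role in the proof. So the theorem includes
torsion free quaternionic contact structures in dimension seven, which
settles the question raised at the end of \cite{Cap}. For the standard
structure on $S^7$ a deformation complex was computed by Duchemin
\cite{Du}. We also see that the operators $D^e_1$ and $\rho\tilde D_1$
agree on half flat four manifolds, so the tensorial difference mentioned
in \cite[4.2]{Cap} vanishes there.

\subsection{Quaternionic structures}\label{4.3}
Finally, the quotient $C/J$ also governs the symbols.

\begin{thm*}
For a semi flat quaternionic structure, the complex of Theorem \ref{4.2}
is elliptic.
\end{thm*}
\begin{proof}
Using a point of $\cG$, view a nonzero real covector as an element
$\zeta\in\fg_1=E\otimes F^*$. Since $\fg_-$ is abelian, $\partial$
anticommutes with $\zeta\wedge$. So $d_\zeta=\partial+\zeta\wedge$ is a
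differential on $C/J$. By Lemma \ref{2.4} it defines a datum, with a BGG
operator $D_\zeta$ on $\bigoplus H^e_j$.

We claim that $D_\zeta$ is the symbol of $D^e$. Extend $\pi$ to a
$\fg_0$--equivariant map on $C/J$. On harmonic elements, both operators
are given by $\pi\,d\,q(\partial^*d)^m$, with $d=\partial+\delta$ and
$d=d_\zeta$, respectively. Each $H^e_j$ is irreducible and so lies in one
homogeneity $\ell_j$. Now $\delta$ and $\zeta\wedge$ raise homogeneity by
exactly one. Hence only monomials with $\ell_{j+1}-\ell_j$ such factors
contribute in degree $j$. As $\delta$ is of first order with symbol
$\zeta\wedge$, the claim follows. By Lemma \ref{2.3}(2), it remains to
show that $(C/J,d_\zeta)$ is exact.

The element $2h_1$ is the sum of the grading element and the coroot of
$\alpha_1$. So an irreducible submodule of homogeneity $\ell$ is extremal
if and only if its $\fsl(E)$--type is $S^{\ell+2}E$. As modules over
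$\fsl(E)\oplus\fsl(F)$ we have $\fg_{-1}\cong E\otimes F$ and
$\fg_0\cong S^2E\oplus\fsl(F)\oplus\mathbb C$. Therefore $\rho$ is given
by complete symmetrization in $E$, and $C^j/J^j=V^j\oplus U^j$ with
$$
V^j=S^{j+1}E\otimes\La^jF^*\otimes F,\qquad
U^j=S^{j+2}E\otimes\La^jF^*.
$$
Here $V^j$ comes from $\La^j\fg_1\otimes\fg_{-1}$, and $U^j$ comes from
$\La^j\fg_1\otimes\fsl(E)$. Since $\partial$ preserves homogeneity, it
maps $U$ to $V$ and $V$ to zero. So $V$ is a subcomplex with quotient
$U$. On both, the differential is multiplication by $\zeta$ in the
algebra $R=SE\otimes\La F^*$.

A nonzero quaternionic linear map to $\mathbb H$ is onto, so $\zeta$ has
complex rank two. Write $\zeta=x\otimes f_1+y\otimes f_2$ for bases $x,y$
of $E$ and $f_1,\dots,f_r$ of $F^*$. Then $R$ is the tensor product of
the complexes
$$
\mathbb C[x]\xrightarrow{\,x\,}\mathbb C[x]f_1,\qquad
\mathbb C[y]\xrightarrow{\,y\,}\mathbb C[y]f_2,
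$$
and of $\La(f_3,\dots,f_r)$ with zero differential. By the K\"unneth
formula, its cohomology is concentrated in $S^0E\otimes\La F^*$. The
direct summands $\bigoplus_jS^{j+a}E\otimes\La^jF^*$ with $a=1,2$ are
therefore exact. Thus $V$ and $U$ are exact, and so is $C/J$.
\end{proof}

\end{document}
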